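\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\R{\mathbb R}
\def\Rp{\mathbb R^{n+1}_+}
\def\Om{\Omega}
\def\Si{\Sigma}
\def\e{\varepsilon}
\def\ov{\overline}
\def\pa{\partial}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\INT}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness of droplets by counting centers]{Compactness of capillary droplets by counting centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Delgadino and Weser: droplets with almost constant mean curvature and contact angle, in containers that become flat, converge to unions of balls and spherical caps. The proof compares two upper bounds for volumes, both given by the area formula. It covers every contact angle, needs only $C^1$ convergence of the containers, and makes no assumption on the limit of the perimeters.

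\smallskip
\noindent\textbf{MSC 2020:} 53C24, 53A10, 49Q20.

\noindent\textbf{Keywords:} Heintze--Karcher inequality, capillary hypersurface, bubbling, Wente's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Heintze--Karcher inequality and bubbling}
A smooth bounded open set $\Om\subseteq\R^{n+1}$ whose boundary has positive mean curvature $H$ satisfies the \emph{Heintze--Karcher inequality}
\begin{equation}\label{hk}
(n+1)|\Om|\le\int_{\pa\Om}\frac nH\,d\H^n\,.
\end{equation}
Boundaries with constant mean curvature give equality, so Alexandrov's theorem follows from a description of the equality cases. Ros \cite{Ros} proved \eqref{hk} by means of the torsion potential. Montiel and Ros \cite{MR} proved it by covering $\Om$ with normal segments.

When $H$ is only close to a constant, $\Om$ may be close to several tangent balls. Ciraolo and Maggi \cite{CM} described this bubbling by the first method, and Julin and Niinikoski \cite{JN} by the second. The second method also applies to sets of finite perimeter \cite{DM} and to general norms \cite{San}.

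\subsection{Droplets in a container}
The Gauss energy of a droplet $\Om$ in a container $K$ is
\[
\F(\Om)=P(\Om;K)+\int_{\Si}\sigma\,d\H^n+\int_\Om g\,dx\,,
\]
where $\Si\subseteq\pa K$ is the wetted region. At a volume constrained critical point, the free surface $M=\ov{K\cap\pa\Om}$ and its contact angle $\theta$ (see Section~\ref{sec:hyp}) satisfy
\begin{equation}\label{el}
H+g=\text{constant}\quad\text{on }M\,,\qquad \cos\theta=\sigma\quad\text{on }\bd(M)\,.
\end{equation}
In a half-space, with $g=0$ and $\sigma$ constant, a connected solution that wets the wall is a spherical cap \cite{Wente}. In a general container, small global minimizers are close to caps \cite{MM}. Delgadino and Weser \cite[Theorem 1.3]{DW} obtained the corresponding result for local minimizers when $\sigma<0$. We recover it in the following form, as an application of Theorem~\ref{mainthm} below.

\begin{theorem}\label{thm:locmin}
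Let $K$ be a bounded open set with $C^2$ boundary, let $\sigma:\pa K\to(-1,1)$ be continuous, let $g$ be bounded, and fix $C_0,\e_0>0$. Let $\Om_l$ be connected droplets in $K$ that solve \eqref{el}, with $r_l=|\Om_l|^{1/(n+1)}\to0$ and
\[
P(\Om_l;K)\le C_0r_l^n\,,\qquad \diam\Om_l\le C_0r_l\,,\qquad \H^n(\Si_l)\ge r_l^n/C_0\,.
\]
Suppose that $\F(\Om_l)\le\F(E)$ whenever $E\subseteq K$, $|E|=|\Om_l|$ and $\diam(E\triangle\Om_l)<\e_0r_l$. Then, up to a subsequence and rigid motions, $\Om_l/r_l$ converges to a single cap of unit volume, in the sense of \textup{(i)--(iii)} below. The cosine of its contact angle is a value of $\sigma$.
\end{theorem}

\subsection{Compactness}
Our main purpose is to give a simple proof of the compactness theorem \cite[Theorem 1.6]{DW}. Write $x=(x',x_{n+1})$ and $\Rp=\{x_{n+1}>0\}$. We say that containers $K_l$ \emph{converge to $\Rp$} if, for each $R$, there are functions $f_l\to0$ in $C^1(\R^n)$ such that $K_l$ agrees with $\{x_{n+1}>f_l(x')\}$ in $B_R$ for large $l$. Given $\lambda_0>0$ and $\theta_0\in(0,\pi)$, a \emph{bubble} is a set $B\cap\Rp$, where $B$ is an open ball of radius $n/\lambda_0$ that either lies in $\Rp$ or meets $\pa\Rp$ with contact angle $\theta_0$. In the second case the bubble is a \emph{cap}.

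\begin{theorem}[Compactness]\label{mainthm}
Let $K_l$ converge to $\Rp$, and let $\Om_l$ be droplets in $K_l$, all contained in a fixed ball. Suppose that, for some $\lambda_0>0$ and $\theta_0\in(0,\pi)$,
\[
\|H_l-\lambda_0\|_{C^0(M_l)}\to0\,,\qquad \|\theta_l-\theta_0\|_{C^0(\bd(M_l))}\to0\,.
\]
Then there is a nonempty finite union $\Om_\infty$ of pairwise disjoint bubbles, with wetted region $\Si_\infty$, such that along a subsequence:
\begin{enumerate}
\item[(i)] $|\Om_l\triangle\Om_\infty|\to0$;
\item[(ii)] $P(\Om_l;K_l)\to P(\Om_\infty;\Rp)$, $\H^n(\Si_l)\to\H^n(\Si_\infty)$ and $\H^{n-1}(\pa\Si_l)\to\H^{n-1}(\pa\Si_\infty)$;
\item[(iii)] $\ov{\Om_l}\to\ov{\Om_\infty}$ in the Hausdorff distance.
\end{enumerate}
In particular, if the $\Om_l$ are connected, then the bubbles are tangent, in the sense that their closures have connected union.
\end{theorem}

In \cite{DW} it is also assumed that $\theta_0>\pi/2$, that the curvatures of $\pa K_l$ tend to zero, that the perimeters are bounded, and that the limit varifold has no mass in $\Rp$ away from $\pa\Om_\infty$. None of this is needed here. Since the containers converge only locally, we read the diameter bound of \cite{DW} as confinement to a fixed ball. The variant stated in the introduction of that paper is covered by Remark~\ref{rem:diam}.

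The proof in \cite{DW} follows Ros. It uses corner regularity for a mixed boundary value problem, a Reilly identity, compactness of integral varifolds, White's theorem \cite{White} on their multiplicities, and a sliding argument. We follow Montiel and Ros, with the shifted normal map of Jia, Wang, Xia and Zhang \cite{JWXZ} and the associated distance function \cite{XZ,JZ}. The underlying view of capillarity as an anisotropic problem goes back to \cite{DPM}.

The closest earlier work is that of Jia and Zhang \cite{JZ}, who extend \cite{JN} to a flat substrate with an exactly constant angle in $(0,\pi)$. These two papers allow an $L^n$ error in the mean curvature and give rates of convergence, which we do not. They track the error in each inequality of the Montiel--Ros argument in order to estimate the superlevel sets of the distance function from both sides, and they use inequalities of Michael--Simon and Topping type. In \cite{JZ}, separate arguments then locate the centers of the bubbles, determine their heights, and keep them apart.

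Proposition~\ref{prop} is a one-sided version of the estimates in \cite[Proposition 3.3]{JN} and \cite{JZ}, and it has a much shorter proof. Our observation is that this version suffices. One bound says that the bubbles cover the droplet. The other counts their centers, and says that their volumes add up to at most the volume of the droplet. Disjointness and the contact angle then follow together from equality in a single chain, \eqref{chain}. The curved wall and the variable angle are handled by a first order comparison, Lemma~\ref{lem:touch}. Applied to the complement of the droplet, the same lemma yields the density estimate needed for (iii).

\subsection{Organization of the paper}
Section~\ref{sec:hyp} fixes the setting, and Section~\ref{sec:dist} proves the volume bounds. Theorem~\ref{mainthm} is proved in Section~\ref{sec:compactness}, and Theorem~\ref{thm:locmin} is deduced from it in Section~\ref{sec:min}.

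\section{Hypotheses and Notation}\label{sec:hyp}
Let $n\ge2$ and $e=e_{n+1}$. A \emph{container} is an open set $K\subseteq\R^{n+1}$ with $C^2$ boundary and outer unit normal $\nu_K$. A \emph{droplet} in $K$ is a nonempty bounded open set $\Om\subseteq K$ for which $M=\ov{K\cap\pa\Om}$ is a smooth hypersurface with boundary and the following hold.

\medskip
\noindent\textbf{(h1):} $\bd(M)=M\cap\pa K$, and $\Om$ lies on one side of $M$. We write $\nu$ for the outer unit normal, $\kappa_i$ for the principal curvatures, and $H=\sum_i\kappa_i$, so that $H=n$ for a unit ball.

\medskip
\noindent\textbf{(h2):} The contact angle, defined on $\bd(M)$ by $\cos\theta=\nu\cdot\nu_K$, takes values in $(0,\pi)$.

\medskip
Thus $P(\Om;K)=\H^n(M)$, and near a point of $\bd(M)$ the droplet is the wedge between two transversal hypersurfaces. The wetted region $\Si$ is the interior of $\pa\Om\cap\pa K$ relative to $\pa K$, and its relative boundary is $\pa\Si=\bd(M)$. The outer conormals $\eta$ of $M$ and $\nu_\Si$ of $\Si$ are related by
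\begin{equation}\label{conormal}
\eta=\sin\theta\,\nu_K-\cos\theta\,\nu_\Si\,.
\end{equation}

Besides the area formula and the divergence theorem, we use the lower semicontinuity of perimeter \cite{Maggi}: if $E_l\to E$ in $L^1$ are sets of finite perimeter and $\varphi\ge0$ is continuous, then $\int_{\pa^*E}\varphi\,d\H^n\le\liminf\int_{\pa^*E_l}\varphi\,d\H^n$. We usually omit the measure from integrals.

\section{Distance function with a substrate}\label{sec:dist}
Fix $R\ge1$ and $\theta_0\in(0,\pi)$, and put $c=\cos\theta_0$. Constants $C$, and those implicit in $O(\cdot)$, depend only on $n$, $R$ and $\theta_0$. In this section $\e$ is small in terms of the same quantities, and we make two assumptions.

\medskip
\noindent\textbf{Almost Flatness:} $K=\{x_{n+1}>f(x')\}$, with $0\le f\le\e$ and $|\nabla f|\le\e$. Hence $|\nu_K+e|\le\e$.

\medskip
\noindent\textbf{Almost Equilibrium:} $\Om\subseteq B_R$ is a droplet with $|\theta-\theta_0|\le\e$ and $n\le H\le n+\e$.

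\medskip
The open ball $W=B_1(ce)$ contains the origin. Its gauge $w(z)=\inf\{t>0:z\in tW\}$ is subadditive and comparable to $|z|$. Define
\[
u(y)=\min\big\{w(x-y):x\in\ov{K\setminus\Om}\big\}\,,\qquad y\in\R^{n+1}\,.
\]
A point $y\in K$ lies in $\Om$ exactly when $u(y)>0$. Subadditivity gives
\begin{equation}\label{lip}
u(y)\ge u(p)-w(y-p)\qquad\text{for all }y,p\,.
\end{equation}
The compact convex set $Q=\ov{B_R\cap\Rp}$ contains $\ov\Om$, and $u\le C$ on $Q$ because $Re\in K\setminus\Om$. Put
\[
D_r=\{y\in Q:u(y)\ge r\}\,.
\]
Finally, let
\begin{gather*}
\psi(x,t)=x-t\big(\nu(x)+ce\big)\,,\qquad
\Gamma=\big\{(x,t)\in\INT(M)\times\R: t\kappa_i(x)\le1\text{ for all }i\big\}\,,\\
\mu(A)=\frac1{n+1}\int_A(1+c\,\nu\cdot e)\,d\H^n\qquad\text{for Borel sets }A\subseteq M\,.
\end{gather*}
The differential of $\psi$ multiplies the $i$-th principal direction by $1-t\kappa_i$, and $\pa_t\psi\cdot\nu=-(1+c\,\nu\cdot e)$. By the arithmetic-geometric mean inequality, the Jacobian on $\Gamma$ satisfies
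\begin{equation}\label{jac}
J\psi=(1+c\,\nu\cdot e)\prod_{i=1}^n(1-t\kappa_i)\le(1+c\,\nu\cdot e)\Big(1-\frac{tH}n\Big)^n\,.
\end{equation}
Since $H\ge n$, we have $t\le1$ on $\Gamma$, and for $0\le a\le b\le1$ the area formula gives
\begin{equation}\label{area}
\big|\psi\big(\Gamma\cap(A\times[a,b])\big)\big|\le\big((1-a)^{n+1}-(1-b)^{n+1}\big)\,\mu(A)\,.
\end{equation}

\begin{proposition}\label{prop}
For every $r\in(0,1)$,
\begin{align}
|D_r|&\le(1-r)^{n+1}|\Om|+C\e\,,\label{few}\\
|\Om\setminus(D_r+W)|&\le C\e\,(1-r)^{-n-1}\,.\label{cover}
\end{align}
\end{proposition}

\begin{proof}
We use two facts proved below. First, $\mu(M)=|\Om|+O(\e)$ by Lemma~\ref{lem:id}. Second, let $\delta=(1+4\max_Qu)\e$ and $\Om^\delta=\Om\cap\{y_{n+1}>\delta\}$. By Lemma~\ref{lem:touch}, each $y\in\Om^\delta$ can be written as
\begin{equation}\label{foot}
y=\psi(x,t)\,,\qquad (x,t)\in\Gamma\,,\qquad t=u(y)\,.
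\end{equation}
Both $\Om\setminus\Om^\delta$ and $D_r\setminus\Om^\delta$ lie in $Q\cap\{y_{n+1}\le\delta\}$, which has volume at most $C\e$. So \eqref{few} follows from \eqref{area} with $A=M$ and $[a,b]=[r,1]$.

For \eqref{cover}, consider the closed set $G=\{x\in M:\psi(x,r)\in D_r\}$. If $t\ge r$ in \eqref{foot}, then $x\in G$. Indeed, $\psi(x,r)=y+(t-r)(\nu+ce)$ lies on the segment $[x,y]\subseteq Q$, and $u(\psi(x,r))\ge r$ by \eqref{lip}, since $w(\nu+ce)=1$. Applying \eqref{area} to $G\times[0,1]$ and to $(M\setminus G)\times[0,r]$, we get
\[
|\Om|-C\e\le|\Om^\delta|\le\mu(M)-(1-r)^{n+1}\mu(M\setminus G)\,.
\]
Thus $\mu(M\setminus G)\le C\e(1-r)^{-n-1}$. On the other hand, if $x\in G$ in \eqref{foot}, then $y\in D_r+W$: either $t\ge r$ and $y\in D_r$, or $t<r$ and $y-\psi(x,r)=(r-t)(\nu+ce)\in W$. Hence \eqref{area} gives $|\Om^\delta\setminus(D_r+W)|\le\mu(M\setminus G)$, which proves \eqref{cover}.
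\end{proof}

\subsection{Supporting lemmas}
For $\e=0$, the first lemma is the covering property found in \cite{JWXZ}.

\begin{lemma}\label{lem:touch}
Let $y\in\Om$ and $t=u(y)$. If $y_{n+1}>(1+4t)\e$, then $y=\psi(x,t)$ for some $x$ with $(x,t)\in\Gamma$.
\end{lemma}

\begin{proof}
The ball $B=y+tW$ satisfies $B\cap K\subseteq\Om$, and $\pa B$ contains a point $x\in\ov{K\setminus\Om}$. Let $\xi$ be the outer unit normal of $B$ at $x$, so that $x-y=t(\xi+ce)$. If $x\in\pa K$, then
\begin{equation}\label{wall}
(x-y)\cdot\nu_K\ge y_{n+1}-x_{n+1}-2\e t>2\e t\,.
\end{equation}
So, whether or not $x\in\pa K$, the segment from $x$ to $y$ immediately enters $B\cap K\subseteq\Om$. Thus $x$ is a limit of points of $\Om$ and of points of $K\setminus\Om$, and therefore $x\in M$. If $x\in\bd(M)$, then \eqref{wall} gives
\begin{equation}\label{angle}
\xi\cdot\nu_K>2\e-c\,e\cdot\nu_K\ge c+\e\ge\cos\theta=\nu\cdot\nu_K\,.
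\end{equation}

Suppose that $v=\nu-\xi\ne0$. Then $v\cdot\xi<0<v\cdot\nu$, and also $v\cdot\nu_K<0$ if $x\in\bd(M)$. For small $s>0$, the point $x+sv$ then lies in $B\cap K$ but not in $\Om$, a contradiction. Hence $\xi=\nu$ and $y=\psi(x,t)$. This also rules out \eqref{angle}, so $x\in\INT(M)$. As $B$ has radius $t$ and touches $M$ at $x$ from inside, $t\kappa_i(x)\le1$ for all $i$.
\end{proof}

Next come the classical balancing and Minkowski formulas (see \cite{AS}), with error terms as in \cite[Section 3]{DW}. We allow a general constant $\lambda$ for use in Section~\ref{sec:min}.

\begin{lemma}\label{lem:id}
Replace the assumption on $H$ by $|H-\lambda|\le\e$, where $\lambda\in\R$. Then, up to errors of size at most $C\e(1+|\lambda|)\H^n(M)$,
\begin{equation}\label{ids}
\H^n(\Si)=\int_M\nu\cdot e\,,\qquad
\sin\theta_0\,\H^{n-1}(\pa\Si)=\lambda\int_M\nu\cdot e\,,\qquad
n\,\mu(M)=\lambda|\Om|\,.
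\end{equation}
Moreover $\H^n(\Si)\le2\H^n(M)$. If $\lambda=n$, then $\H^n(M)\le C$, so the errors are $O(\e)$.
\end{lemma}

\begin{proof}
Let $\Si'\subseteq\R^n$ be the vertical projection of $\Si$. The divergence theorem in $\Om$ gives
\[
\int_M\nu\cdot e=-\int_\Si\nu_K\cdot e=\H^n(\Si')=(1+O(\e))\H^n(\Si)\,.
\]
This proves the first identity and the bound on $\H^n(\Si)$. The divergence theorem on $M$, for the fields $e$ and $x$, gives
\begin{equation}\label{div}
0=\int_MH\,\nu\cdot e+\int_{\pa\Si}\eta\cdot e\,,\qquad
n\H^n(M)=\int_MH\,x\cdot\nu+\int_{\pa\Si}x\cdot\eta\,.
\end{equation}
By \eqref{conormal}, $\eta\cdot e=-\sin\theta_0+O(\e)$. The first equation in \eqref{div} therefore yields $\H^{n-1}(\pa\Si)\le C(1+|\lambda|)\H^n(M)$, and then the second identity.

On $\ov\Si$ we have $x\cdot\nu_K=O(\e)$. The projection from $\pa\Si$ to $\pa\Si'$ changes positions, conormals and area elements by $O(\e)$. Hence, up to the allowed errors,
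\[
\int_MH\,x\cdot\nu=\lambda(n+1)|\Om|\,,\qquad
\int_{\pa\Si}x\cdot\eta=-c\int_{\pa\Si'}x'\cdot\nu_{\Si'}=-cn\H^n(\Si')=-cn\int_M\nu\cdot e\,.
\]
Inserting these in \eqref{div} gives the third identity. For $\lambda=n$, it implies that $(1-|c|-C\e)\H^n(M)\le(n+1)|B_R|$.
\end{proof}

The last lemma prevents thin parts of a droplet from disappearing in the limit.

\begin{lemma}\label{lem:density}
If $z\in\Om$ and $C\e\le\rho\le1$, then
\[
\rho^{n+1}\le C\,|\Om\cap B_\rho(z)|+C\rho\,\H^n\big(M\cap B_{C\rho}(z)\big)\,.
\]
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:touch} uses neither the boundedness of $\Om$ nor the assumption on $H$. It therefore applies to $K\setminus\ov\Om$, with $\nu,\kappa_i,c$ replaced by their negatives. The set $S=B_\rho(z)\cap\{y_{n+1}>\rho/2\}$ has volume at least $\rho^{n+1}/C$. Each $y\in S\setminus\ov\Om$ is within distance $\rho$ of $\Om$, so that lemma gives $y=\psi(x,-t)$ with $(x,-t)\in\Gamma$ and $0<t\le C\rho$. In particular $x\in B_{C\rho}(z)$. By \eqref{jac}, $J\psi\le C$ at such points, and so $|S\setminus\ov\Om|\le C\rho\,\H^n(M\cap B_{C\rho}(z))$.
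\end{proof}

\section{Compactness}\label{sec:compactness}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Dilate $\Om_l$ and $K_l$ by the factor $\min H_l/n$, which tends to $\lambda_0/n$. Replace $K_l$ by the epigraph with which it agrees in a large ball, and translate upwards by $\sup|f_l|\to0$. After these changes $\lambda_0=n$, and the hypotheses of Section~\ref{sec:dist} hold with a fixed $R$ and with $\e=\e_l\to0$. We write $u_l$, $D_{l,r}$ and $\mu_l$ for the objects defined there.

By \eqref{lip} and the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $u_l\to u$ locally uniformly in $\R^{n+1}$ and $|\Om_l|\to V$. The limit $u$ also satisfies \eqref{lip}. Define the set of \emph{centers} $Z$ and the candidate limit by
\[
Z=\{p\in Q:u(p)\ge1\}\,,\qquad U_p=(p+W)\cap\Rp\,,\qquad\Om_\infty=\bigcup_{p\in Z}U_p\,.
\]
Give each center the weight
\[
m(p)=\begin{cases}|W|&\text{if }p_{n+1}>0\,,\\ |W\cap\Rp|&\text{if }p_{n+1}=0\,.\end{cases}
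\]
In both cases $|U_p|\le m(p)$.

\medskip
\noindent\textit{Step one: counting the centers.} If $y\in\Rp$ and $u(y)>r>0$, then for large $l$ we have $y\in K_l$ and $u_l(y)>r$, so $y\in\Om_l\cap D_{l,r}$. Fatou's lemma and \eqref{few} give
\[
|\{u>r\}\cap\Rp|\le(1-r)^{n+1}V\qquad\text{for }0<r<1\,.
\]
By \eqref{lip}, the set on the left contains $(p+(1-r)W)\cap\Rp$ for every $p\in Z$. Given finitely many distinct centers, and $r$ close enough to $1$, these sets are disjoint and have volumes $(1-r)^{n+1}m(p)$. It follows that $Z$ is finite and
\begin{equation}\label{count}
\sum_{p\in Z}m(p)\le V\,.
\end{equation}

\medskip
\noindent\textit{Step two: identifying the limit.} Let $s>0$. On the compact set $Q\setminus(Z+sW)$ we have $u<1$. So there is $r\in(0,1)$ such that $D_{l,r}\subseteq Z+sW$ for all large $l$. By \eqref{cover},
\[
|\Om_l\setminus(Z+(1+s)W)|\to0\,.
\]
Since $s$ is arbitrary, $Z$ is finite and $\Om_l\subseteq\Rp$, we get $|\Om_l\setminus\Om_\infty|\to0$. Together with \eqref{count}, this gives
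\begin{equation}\label{chain}
V\le|\Om_\infty|\le\sum_{p\in Z}|U_p|\le\sum_{p\in Z}m(p)\le V\,.
\end{equation}
Equality holds throughout. The first equality proves (i). The second says that the open sets $U_p$ are disjoint. The third says that $p+W\subseteq\Rp$ whenever $p_{n+1}>0$. If $p_{n+1}=0$, then the unit ball $p+W$ is centered at height $\cos\theta_0$, so it meets $\pa\Rp$ with angle $\theta_0$. Thus every $U_p$ is a bubble.

\medskip
\noindent\textit{Step three: convergence of the areas.} Let $M_\infty=\pa\Om_\infty\cap\Rp$, and put
\[
I_l^\pm=\int_{M_l}(1\pm\nu\cdot e)\,,\qquad l\le\infty\,.
\]
Take $\varphi\in C^1_c(\Rp;[0,1])$. For large $l$ its support lies in $K_l$, so by (i),
\[
\liminf_{l\to\infty}\int_{M_l}\varphi\ge\int_{M_\infty}\varphi\,,\qquad
\int_{M_l}\varphi\,\nu\cdot e=\int_{\Om_l}\pa_{n+1}\varphi\to\int_{M_\infty}\varphi\,\nu\cdot e\,.
\]
Since $1\pm\nu\cdot e\ge0$, letting $\varphi\uparrow1$ gives $\liminf I_l^\pm\ge I_\infty^\pm$.

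The identities \eqref{ids} hold exactly, with $\lambda=n$, for each bubble: this is the case $\e=0$ for a cap, and is clear for a ball. The closures of two bubbles share at most one point, so the identities hold for $\Om_\infty$ as well. The third one shows that
\[
\frac{1+c}2\,I_l^++\frac{1-c}2\,I_l^-=(n+1)\mu_l(M_l)\;\longrightarrow\;(n+1)|\Om_\infty|=\frac{1+c}2\,I_\infty^++\frac{1-c}2\,I_\infty^-\,.
\]
Both coefficients are positive, and therefore $I_l^\pm\to I_\infty^\pm$. Adding gives $\H^n(M_l)\to\H^n(M_\infty)$. Subtracting gives $\int_{M_l}\nu\cdot e\to\int_{M_\infty}\nu\cdot e$, and the first two identities in \eqref{ids} complete the proof of (ii).

\medskip
\noindent\textit{Step four: Hausdorff convergence.} Fix $s>0$. By (i), (ii) and lower semicontinuity, the volume of $\Om_l$ and the area of $M_l$ outside $\Om_\infty+B_s$ tend to zero. Lemma~\ref{lem:density}, with a fixed $\rho$ much smaller than $s$, then shows that $\Om_l\subseteq\Om_\infty+B_{2s}$ for large $l$. In particular $\Om_\infty\neq\emptyset$. Conversely, $\Om_\infty\subseteq\Om_l+B_s$ for large $l$ by (i). This proves (iii). The last assertion holds because a Hausdorff limit of compact connected sets is connected.
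\end{proof}

\begin{remark}\label{rem:diam}
The introduction of \cite{DW} assumes, in place of a diameter bound, that the $\Om_l$ are connected and converge in volume and in relative perimeter to a bounded set. If this set has positive volume, confinement follows. Indeed, suppose that it lies in $B_R$. As in Step four, the volume of $\Om_l$ and the area of $M_l$ outside $B_{R+1}$ tend to zero. The proof of Lemma~\ref{lem:density} uses only the flatness of $K$, the bound on $\theta$ and an upper bound on $H$, all within $B_{C\rho}(z)$. So for large $l$ the connected set $\Om_l$ misses $\pa B_{R+2}$, and hence lies in $B_{R+2}$. Since the limit is prescribed, (ii) and (iii) then hold for the whole sequence.
\end{remark}

\section{Convergence of local minimizers}\label{sec:min}
As in \cite[Lemma 5.1]{DW}, the idea is that filling the gap between two touching bubbles saves area.

\begin{proof}[Proof of Theorem~\ref{thm:locmin}]
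\textit{Step one: rescaling.} Move a point of $\Si_l$ to the origin, rotate so that $\nu_K=-e$ there, and dilate by $1/r_l$. We keep the notation $\Om_l$, so now $|\Om_l|=1$. The rescaled containers converge to $\Rp$, and the rescaled potential is $O(r_l)$. By \eqref{el}, along a subsequence we have $\theta_l\to\theta_0$ and $H_l-\lambda_l\to0$ uniformly, where $\cos\theta_0$ is a value of $\sigma$ and the $\lambda_l$ are constants. Lemma~\ref{lem:id} gives
\[
\lambda_l=n\,\mu_l(M_l)+o(1)(1+|\lambda_l|)\,,\qquad \frac1{2C_0}\le\H^n(M_l)\le C_0\,.
\]
So we may assume that $\lambda_l\to\lambda_0\in(0,\infty)$, and Theorem~\ref{mainthm} applies. Since $\H^n(\Si_\infty)\ge1/C_0$, one of the bubbles is a cap. Suppose that there is more than one bubble. Then the closures of two of them, $U_1$ and $U_2$, share a point $z$.

\medskip
\noindent\textit{Step two: a comparison.} Choose a smooth vector field $X$, compactly supported in $(B_{\e_0/3}(z)\cap\Rp)\setminus\{z\}$, with $\int_{\Om_\infty}\Div X=1$. Its flow $\Phi_s$ changes the volume of $\Om_l$ by $(1+o(1))s+O(s^2)$ and its perimeter by $O(s)$, with constants that now depend on $X$ and $C_0$. Let $T\Subset\Rp$ be a rectangular box in a sufficiently small neighborhood of $z$. For large $l$ there is $s\in[-2|T|,0]$ such that $\Phi_s(\Om_l)\cup T$ has unit volume. This set is an admissible competitor with the same wetted region as $\Om_l$, so
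\[
P(\Om_l)\le P(\Om_l\cup T)+C|T|+o(1)\,.
\]
Now use the standard inequality $P(\Om_l\cup T)+P(\Om_l\cap T)\le P(\Om_l)+P(T)$ (see \cite{Maggi}) and let $l\to\infty$. Lower semicontinuity gives
\[
P(U_1\cap T)+P(U_2\cap T)\le P(\Om_\infty\cap T)\le P(T)+C|T|\,.
\]
Let $\nu_i$ be the outer normal at $z$ of the ball defining $U_i$, and let $G_i=\{x\cdot\nu_i<0\}$. Apply the last inequality to $z+\rho^2e+\rho T$, divide by $\rho^n$, and let $\rho\to0$. We obtain
\begin{equation}\label{box}
P(G_1\cap T)+P(G_2\cap T)\le P(T)
\end{equation}
for every open box $T$, with the restriction $T\subseteq\Rp$ if $z_{n+1}=0$.

\medskip
\noindent\textit{Step three: a long box.} We may assume that
\[
\nu_1=ae+be_1\,,\qquad \nu_2=ae-be_1\,,\qquad 0\le a<1\,,\quad b=\sqrt{1-a^2}\,.
\]
Indeed, if $z_{n+1}>0$, then $\nu_1=-\nu_2$, and we rotate the coordinates in \eqref{box} to get $a=0$. If $z_{n+1}=0$, then $G_1$ and $G_2$ are disjoint in $\Rp$, so neither bubble is a whole ball. Their wetted discs are tangent at $z$, which gives the stated form with $a=-\cos\theta_0$. Here $a\ge0$, since otherwise $e\in G_1\cap G_2$.

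Take $T=(-1,1)\times(0,L)^{n-1}\times(0,b)$. Its cross-section in the variables $(x_1,x_{n+1})$ has perimeter $4+2b$. That of $G_i\cap T$ is a trapezoid with sides $1$, $b$, $1-a$ and $1$. Hence
\[
P(G_1\cap T)+P(G_2\cap T)-P(T)=2(1-a)L^{n-1}+O(L^{n-2})\,,
\]
which contradicts \eqref{box} for large $L$. So $\Om_\infty$ is a single cap.
\end{proof}

\end{document}
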